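# Global weak solutions of the Maxwell–Stefan system from Peano's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jüngel and Stelzer proved that the Maxwell–Stefan system has global bounded weak solutions for any number of species and any initial composition. We give a short proof. It uses one algebraic identity, one ordinary differential equation and one passage to the limit, and it works on Lipschitz domains in every dimension. We also recover their exponential decay theorem, for every weak solution, and determine exactly which continuous reaction terms allow global existence.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz domain, and let $n\ge2$. Given diffusivities $D_{ij}=D_{ji}>0$ for $i\ne j$, put $\kappa_{ij}=1/D_{ij}$, $\kappa_{ii}=0$ and $\delta=\min_{i\ne j}\kappa_{ij}$. Let $\mathbf 1=(1,\dots,1)$ and
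$$
\Sigma=\{c\in[0,1]^n: c\cdot\mathbf 1=1\},\qquad E=\{z\in\mathbb R^n: z\cdot\mathbf 1=0\}.
$$
Define the friction matrix $F(c)$ by
$$
(F(c)z)_i=\sum_j\kappa_{ij}(c_jz_i-c_iz_j).
$$
The Maxwell–Stefan system is
$$
\partial_tc+\operatorname{div}J=r(c),\qquad \nabla c=-F(c)J,\qquad \sum_iJ_i=0,
$$
with no-flux boundary conditions and $c(0)=c^0$. Here $J$ and $\nabla c$ are $n\times d$ matrices with rows $J_i$ and $\nabla c_i$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $Q_T=\Omega\times(0,T)$. Logarithms of vectors are taken componentwise.

A *weak solution* is a pair $(c,J)$ on $\Omega\times(0,\infty)$ with the following properties.

- For every $T$, we have $c\in L^2(0,T;H^1)$ and $J\in L^2(Q_T)$.
- Almost everywhere, $c\in\Sigma$, the columns of $J$ lie in $E$, and $\nabla c=-F(c)J$.
- For a.e. $t>0$ and all $v\in H^1(\Omega;\mathbb R^n)$,
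$$
(c(t),v)=(c^0,v)+\int_0^t\big[(J,\nabla v)+(r(c),v)\big]\,ds. \tag{1}
$$

By (1), $\partial_tc\in L^2(0,T;(H^1)')$. Hence $c\in C([0,\infty);L^2)$, (1) holds for all $t$, and $c(0)=c^0$.

**Theorem 1.** *Let $r:\Sigma\to E$ be continuous, and suppose that for some $C_r\ge0$,*
$$
r(c)\cdot\log c\le C_r\quad\text{for all }c\in\Sigma\text{ with positive components.} \tag{2}
$$
*Then for every measurable $c^0:\Omega\to\Sigma$ there is a weak solution.*

For $d\le3$ and $\partial\Omega\in C^{1,1}$, this is the main theorem of Jüngel and Stelzer [JS, Theorem 1]. They state it with $C_r=0$ and remark that (2) suffices. Section 2.3 translates our formulation into theirs.

### 1.2 Previous work

Before [JS], existence was known near equilibrium [Gi], locally in time [Bo1], and for a special ternary system [BGS]. The known routes to general weak solutions include the following.

- The proof in [JS] eliminates one species and studies the diffusion matrices by spectral theory. It then solves time-discrete fourth-order problems in entropy variables. Jüngel [Ju] made this scheme into the general boundedness-by-entropy method.
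- Braukhoff, Perugia and Stocker [BPS] reprove that method without time stepping, by a regularized space-time Galerkin scheme and compensated compactness. For the Maxwell–Stefan system, they cite [JS] for the structural hypotheses.
- Marion and Temam [MT] treat a more general model in a channel. They regularize the equations, prove a maximum principle, and then justify the singular entropy estimate.
- Cancès, Ehrlacher and Monasse [CEM] obtain weak solutions for $r=0$ on polyhedral domains as limits of a finite-volume scheme.

Recent work gives weak solutions on $\mathbb R^3$ [Ge], and global strong solutions for three species or for additive friction coefficients [Bo2, Bo3]. These results do not contain Theorem 1.

### 1.3 What is new

The main contribution is the proof of Theorem 1 in Section 2. The table compares it with the two simplest proofs I know that give the full theorem.

| | [JS] | [BPS] | This paper |
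|---|---|---|---|
| Matrix analysis | Perron–Frobenius, Weyl's inequalities, elimination of a species, positivity of the mobility matrix | taken from [JS] | one variance identity |
| Approximation | implicit Euler, fourth-order term, strictly positive data | space-time $H^1$ term, Galerkin | the term $\varepsilon\partial_tw$, Galerkin |
| Solvability | Lax–Milgram, $H^2$ regularity, Leray–Schauder | Leray–Schauder | Peano |
| Compactness | discrete Aubin–Lions lemma | div–curl lemma | eigenfunction expansion |
| Successive limits | two | two | one |

Two observations account for the savings.

First, it is enough to estimate the flux. The gradient $\nabla c=-F(c)J$ is then bounded automatically. No information on the spectrum of $F(c)$, or on a mobility matrix, is needed.

Second, the entropy variable $w$ needs no spatial regularization. Adding $\varepsilon\partial_tw$ makes the Galerkin system an ordinary differential equation in all $n$ components. The same term prevents blow-up, and the entropy estimate shows that it vanishes in the limit.

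The individual ingredients have precedents. Parametrizing $\Sigma$ by entropy variables is the key idea of [JS]. The identity in Lemma 2 is classical; see [Gi] and [MT, §3]. The $L^2$ bound on the flux is used in [CEM]. Mucha, Pokorný and Zatorska [MPZ] use a small time derivative of logarithmic variables, together with artificial diffusion, in a multi-parameter Galerkin scheme for compressible mixtures. The compactness argument goes back to Friedrichs and Hopf. What is new is that this combination proves the theorem with no further approximation or machinery.

Sections 3 and 4 are supplements and are not used in the proof of Theorem 1. Section 3 proves the decay theorem of [JS] for every weak solution. Section 4 replaces (2) by a necessary and sufficient condition, a result I have not found in the literature.

## 2. Proof of Theorem 1

### 2.1 The algebra

**Lemma 2.** *Let $c\in\Sigma$. If $z\in E$ has the form $z_i=c_iu_i$ with $u\in\mathbb R^n$, then*
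$$
u\cdot F(c)z=\frac12\sum_{i,j}\kappa_{ij}c_ic_j(u_i-u_j)^2\ \ge\ \delta\sum_ic_iu_i^2\ \ge\ \delta|z|^2. \tag{3}
$$
*Moreover, $F(c):E\to E$ is invertible, and its inverse $F(c)^{-1}$ is continuous and bounded on $\Sigma$.*

*Proof.* We have $(F(c)z)_i=\sum_j\kappa_{ij}c_ic_j(u_i-u_j)$, so the equality follows from $\kappa_{ij}=\kappa_{ji}$. The inequalities follow from
$$
\frac12\sum_{i,j}c_ic_j(u_i-u_j)^2=\sum_ic_iu_i^2-\Big(\sum_ic_iu_i\Big)^2,
$$
since $\sum_ic_iu_i=0$ and $c_i\ge c_i^2$.

By the symmetry of $\kappa$, the range of $F(c)$ lies in $E$. Also, for any $z$,
$$
c_i=0\quad\Longrightarrow\quad |(F(c)z)_i|=\Big(\sum_j\kappa_{ij}c_j\Big)|z_i|\ge\delta|z_i|. \tag{4}
$$
If $z\in E$ and $F(c)z=0$, then (4) shows that $z$ has the form $z_i=c_iu_i$, and (3) gives $z=0$. So $F(c)$ is invertible on $E$. Finally, inversion is continuous and $\Sigma$ is compact. ∎

Define $\sigma:\mathbb R^n\to\Sigma$ by
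$$
\sigma_i(w)=\frac{e^{w_i}}{e^{w_1}+\dots+e^{w_n}}>0.
$$
We use two properties of $\sigma$.

**(a)** Its Jacobian $\sigma'=\operatorname{diag}(\sigma)-\sigma\sigma^{\top}$ is symmetric and satisfies $0\le\sigma'\le I$. Indeed, $\xi\cdot\sigma'\xi$ is the variance of $\xi$ under the probability vector $\sigma$.

**(b)** The vector $w-\log\sigma(w)$ is a multiple of $\mathbf 1$, so it is orthogonal to $E$.

### 2.2 The construction

By Rellich's theorem, $L^2(\Omega;\mathbb R^n)$ has an orthonormal basis $e_1,e_2,\dots\in H^1$ of Neumann eigenfunctions, with eigenvalues $0\le\mu_1\le\mu_2\le\dots\to\infty$. Their span is dense in $H^1$, and $\|\nabla f\|^2=\sum_k\mu_k(f,e_k)^2$ for $f\in H^1$. Let $P_m$ be the orthogonal projection onto $V_m=\operatorname{span}(e_1,\dots,e_m)$.

**Step 1: an ordinary differential equation.** Fix $\varepsilon\in\{\frac12,\frac13,\dots\}$. Put $g=\log(c^0+\varepsilon\mathbf 1)$, and choose $m\ge1/\varepsilon$ with $\|P_mg-g\|\le\varepsilon$. We seek $w(t)\in V_m$ with $w(0)=P_mg$ and
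$$
(\partial_tc+\varepsilon\partial_tw,\,v)=(J,\nabla v)+(r(c),v)\qquad\text{for all }v\in V_m, \tag{5}
$$
where
$$
c:=\sigma(w),\qquad J:=-F(c)^{-1}\nabla c.
$$
The flux $J$ is well defined because the columns of $\nabla c=\sigma'(w)\nabla w$ lie in $E$.

Write $w=\sum_{k\le m}a_k(t)e_k$. Then (5) reads $M(a)\dot a=b(a)$, where
$$
M_{kl}=\big((\sigma'(w)+\varepsilon I)e_l,e_k\big),\qquad b_k=(J,\nabla e_k)+(r(c),e_k).
$$
Since $\sigma'$, $F^{-1}$ and $r$ are bounded and continuous, $M$ and $b$ are continuous on $\mathbb R^m$ by dominated convergence. By (a), $M\ge\varepsilon I$. Peano's theorem therefore gives a $C^1$ solution, which can be continued as long as it stays bounded.

The initial value satisfies
$$
c(0)\to c^0\ \text{ in }L^2\text{ as }\varepsilon\to0,\qquad \varepsilon\|w(0)\|^2\le n|\Omega|\,\varepsilon\log^2\varepsilon\le n|\Omega|. \tag{6}
$$
The first statement holds because $\sigma$ is 1-Lipschitz and $\sigma(g)=(c^0+\varepsilon\mathbf 1)/(1+n\varepsilon)$. The second holds because $|g_i|\le|\log\varepsilon|$.

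**Step 2: the estimate.** Let $h(c)=\sum_ic_i\log c_i$, so that $-\log n\le h\le0$ on $\Sigma$. The vectors $\partial_tc$ and $r(c)$, and the columns of $J$, all lie in $E$. By (b), we may replace $w$ by $\log c$ when pairing with them. This gives, pointwise,
$$
w\cdot\partial_tc=\partial_th(c),\qquad w\cdot r(c)\le C_r,
$$
$$
\sum_i\nabla w_i\cdot J_i=\sum_i\frac{\nabla c_i}{c_i}\cdot J_i=-\sum_i\frac{J_i}{c_i}\cdot(F(c)J)_i\le-\delta|J|^2.
$$
The last inequality is (3), applied to each column of $J$. Take $v=w$ in (5), integrate in time, and use (6):
$$
\frac\varepsilon2\|w(t)\|^2+\delta\int_0^t\|J\|^2\,ds\le|\Omega|\Big(\frac n2+\log n+C_rt\Big). \tag{7}
$$
In particular, $w$ exists for all $t\ge0$.

**Step 3: the limit.** We now write $w^\varepsilon,c^\varepsilon,J^\varepsilon$. Let $T>0$. By (7), $J^\varepsilon$ is bounded in $L^2(Q_T)$, and $\|\varepsilon w^\varepsilon(t)\|=O(\sqrt\varepsilon)$ uniformly on $[0,T]$. Integrating (5) and using (6), we get for each fixed $k$, as $\varepsilon\to0$,
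$$
(c^\varepsilon(t),e_k)=(c^0,e_k)+\int_0^t\big[(J^\varepsilon,\nabla e_k)+(r(c^\varepsilon),e_k)\big]\,ds+o(1), \tag{8}
$$
uniformly on $[0,T]$.

Since $c^\varepsilon\in\Sigma$ and $\nabla c^\varepsilon=-F(c^\varepsilon)J^\varepsilon$, the sequence $c^\varepsilon$ is bounded in $L^2(0,T;H^1)$. Choose a diagonal subsequence such that, for every $T$, we have $c^\varepsilon\rightharpoonup c$ in $L^2(0,T;H^1)$, $J^\varepsilon\rightharpoonup J$ in $L^2(Q_T)$, and $r(c^\varepsilon)$ converges weakly in $L^2(Q_T)$.

The right side of (8) then converges for each $t$ and is uniformly bounded on $[0,T]$. So $(c^\varepsilon,e_k)$ converges strongly in $L^2(0,T)$, necessarily to $(c,e_k)$. For large $K$,
$$
\int_0^T\|c^\varepsilon-c\|^2\,dt\le\sum_{k\le K}\int_0^T(c^\varepsilon-c,e_k)^2\,dt+\frac1{\mu_{K+1}}\int_0^T\|\nabla(c^\varepsilon-c)\|^2\,dt.
$$
The sum tends to zero with $\varepsilon$, and the last term is $O(1/\mu_{K+1})$ uniformly in $\varepsilon$. Hence $c^\varepsilon\to c$ strongly in $L^2(Q_T)$, and $c\in\Sigma$ a.e.

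As $r$ and $F$ are continuous and bounded on $\Sigma$, also $r(c^\varepsilon)\to r(c)$ and $F(c^\varepsilon)\to F(c)$ strongly in $L^2(Q_T)$. Therefore $F(c^\varepsilon)J^\varepsilon\rightharpoonup F(c)J$ in $L^1(Q_T)$, which gives $\nabla c=-F(c)J$. The linear constraint $\sum_iJ_i=0$ passes to the weak limit. Finally, (8) yields (1) for every $v=e_k$, and by density for all $v\in H^1$. This proves Theorem 1. ∎

The proof is unchanged if the $\kappa_{ij}=\kappa_{ji}$, $i\ne j$, are continuous positive functions of $c\in\Sigma$.

### 2.3 The formulation of Jüngel and Stelzer

In [JS], $n=N+1$, and the theorem is stated for $c'=(c_1,\dots,c_N)$. Their matrix $A_0(c')$ is the matrix of $F(c)|_E$ in the coordinates $(z_1,\dots,z_N)$. By Lemma 2, the first $N$ rows of our flux are $-A_0(c')^{-1}\nabla c'$, even where some concentrations vanish. Thus (1) gives
$$
\partial_tc'-\operatorname{div}\big(A_0(c')^{-1}\nabla c'\big)=(r_1(c),\dots,r_N(c))
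$$
in $L^2(0,T;(H^1)')$, with the prescribed initial value.

Restrict the test functions to $\mathcal V=\{v\in H^2:\nabla v\cdot\nu=0\text{ on }\partial\Omega\}$. This gives their weak formulation, which encodes the boundary condition, and $\partial_tc_i\in L^2(0,T;\mathcal V')$. Their remaining assertions are $c\in L^2(0,T;H^1)$ and $c\in\Sigma$. So Theorem 1 contains [JS, Theorem 1] in full.

Conversely, their solutions are weak solutions in our sense, with $J=-F(c)^{-1}\nabla c$. This is because $\mathcal V$ is dense in $H^1$ on a $C^{1,1}$ domain.

## 3. Exponential decay of every weak solution

Write $\bar f$ for the mean of $f$ over $\Omega$. We use two standard facts.

*Chain rule.* Let $f\in L^2(0,T;H^1)$ with $\partial_tf\in L^2(0,T;(H^1)')$, and let $\Phi\in C^2(\mathbb R)$ have bounded second derivative. Then
$$
\int_\Omega\Phi(f(t))-\int_\Omega\Phi(f(0))=\int_0^t\langle\partial_tf,\Phi'(f)\rangle\,ds.
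$$
This follows from the density of $C^1([0,T];H^1)$ in the space of such $f$.

*Logarithmic Sobolev inequality.* There is a constant $C_\Omega$ such that every bounded $f\ge0$ in $H^1(\Omega)$ satisfies
$$
\int_\Omega f\log(f/\bar f)\le C_\Omega\int_{\{f>0\}}\frac{|\nabla f|^2}{f}. \tag{9}
$$
The usual form, also used in [JS], is $\int g^2\log(g^2/\overline{g^2})\le4C_\Omega\|\nabla g\|^2$. It follows from the Sobolev and Poincaré inequalities [BGL, Chapters 5–6]. To obtain (9), take $g=\sqrt{f+\eta}$ and let $\eta\downarrow0$.

Let $\bar c$ be the mean of $c^0$, let $\Lambda=\max_{i,j}\kappa_{ij}$, and put
$$
H^*(c)=\sum_{i:\,\bar c_i>0}\int_\Omega c_i\log(c_i/\bar c_i).
$$

**Theorem 3.** *Let $r=0$ and $\lambda=1/(2\Lambda C_\Omega)$. Every weak solution satisfies*
$$
\tfrac12\|c(t)-\bar c\|^2\le H^*(c(t))\le e^{-\lambda t}H^*(c^0)\qquad(t\ge0).
$$
*In particular, $\|c_i(t)-\bar c_i\|_{L^1}\le\sqrt{2|\Omega|}\,e^{-\lambda t/2}\sqrt{H^*(c^0)}$.*

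This contains [JS, Theorem 2], which concerns the solution constructed there and assumes that all $\bar c_i>0$.

*Proof.* For $0<\eta\le1$, put $H_\eta(c)=\sum_i\int_\Omega(c_i+\eta)\log(c_i+\eta)$. For any weak solution, with any $r$, the chain rule gives
$$
H_\eta(c(t))+\int_{Q_t}\mathcal D_\eta=H_\eta(c^0)+\int_{Q_t}r(c)\cdot\log(c+\eta\mathbf 1), \tag{10}
$$
where
$$
\mathcal D_\eta=\sum_i\frac{J_i\cdot(F(c)J)_i}{c_i+\eta}=\sum_{i,j}\kappa_{ij}\Big(\frac{c_j|J_i|^2}{c_i+\eta}-\frac{c_i}{c_i+\eta}\,J_i\cdot J_j\Big).
$$
On $\{c_i=0\}$ we have $\nabla c_i=0$ a.e., so $J_i=0$ a.e. there by (4). We may therefore write $J_i=c_iu_i$.

Now let $r=0$ and $\eta\downarrow0$. The first term in the bracket increases to $c_ic_j|u_i|^2$. The second is dominated by $|J|^2$ and tends to $c_ic_j\,u_i\cdot u_j$. Monotone and dominated convergence give
$$
\int_\Omega h(c(t))+\int_{Q_t}\mathcal D=\int_\Omega h(c^0),\qquad \mathcal D=\frac12\sum_{i,j}\kappa_{ij}c_ic_j|u_i-u_j|^2. \tag{11}
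$$

Constant test functions in (1) show that $c(t)$ has mean $\bar c$ for all $t$. Hence species with $\bar c_i=0$ vanish identically, and $H^*(c(t))-\int_\Omega h(c(t))$ is constant. By (11), $H^*(c(t))$ is absolutely continuous with derivative $-\int_\Omega\mathcal D$.

Where $c_i>0$, the Cauchy–Schwarz inequality gives
$$
\frac{|\nabla c_i|^2}{c_i}=c_i\Big|\sum_j\kappa_{ij}c_j(u_i-u_j)\Big|^2\le\Lambda\sum_j\kappa_{ij}c_ic_j|u_i-u_j|^2.
$$
Summing over $i$ and using (9), we get $H^*\le2\Lambda C_\Omega\int_\Omega\mathcal D$. So $\frac d{dt}H^*\le-\lambda H^*$ a.e., which proves the upper bound.

The lower bound follows by integrating $s\log(s/a)-s+a\ge\frac12(s-a)^2$. This holds for $s\in[0,1]$ and $a\in(0,1]$ by Taylor's formula. ∎

Identity (11) is due to Berselli, Georgiadis and Tzavaras [BGT], who also test with $\log(c_i+\eta)$. They assume $\sqrt{c_i}\in L^2(0,T;H^1)$. Monotone convergence makes that assumption unnecessary.

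## 4. The optimal condition on the reactions

**Theorem 4.** *Let $r:\Sigma\to E$ be continuous. A weak solution exists for every measurable $c^0:\Omega\to\Sigma$ if and only if*
$$
r_i(c)\ge0\quad\text{whenever }c\in\Sigma\text{ and }c_i=0. \tag{12}
$$

The proof uses (10) with a small fixed $\eta$. This is a version of the "glued entropy" that Braukhoff, Raithel and Zamponi [BRZ] introduced for partial regularity.

*Proof.* Suppose that $a\in\Sigma$, $a_i=0$ and $r_i(a)<0$. A weak solution with $c^0\equiv a$ is continuous in $L^2$. It would therefore satisfy $\int_\Omega c_i(t)=\int_{Q_t}r_i(c)<0$ for small $t>0$, which is impossible.

Conversely, assume (12). For $0<\theta\le1$, put $r^\theta(c)=r(c)+\theta(\mathbf 1-nc)\in E$. Then $r_i^\theta>0$ near the face $\{c_i=0\}$, so $r^\theta$ satisfies (2) with a constant depending on $\theta$. Theorem 1 gives weak solutions $(c^\theta,J^\theta)$ with reaction term $r^\theta$.

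We claim that $\mathcal D_\eta\ge\frac\delta4|J|^2$ for some $\eta\in(0,1]$ depending only on $(\kappa_{ij})$. Put $p=c+\eta\mathbf 1$ and $S=\sum_i|J_i|^2/p_i$, so that $|J|^2\le2S$. By linearity, $F(c)=F(p)-\eta F(\mathbf 1)$. Applying (3) at the point $p/(1+n\eta)\in\Sigma$ gives
$$
\sum_i\frac{J_i\cdot(F(p)J)_i}{p_i}\ge\delta S.
$$
Since $p_i\ge\eta$, the Cauchy–Schwarz inequality gives
$$
\eta\,\Big|\sum_i\frac{J_i\cdot(F(\mathbf 1)J)_i}{p_i}\Big|\le\sqrt{\eta S}\,|F(\mathbf 1)J|\le\sqrt{2\eta}\,|F(\mathbf 1)|\,S.
$$
Choosing $\eta$ with $\sqrt{2\eta}\,|F(\mathbf 1)|\le\delta/2$ proves the claim.

For this fixed $\eta$, all other terms in (10) are bounded uniformly in $\theta$. Hence $J^\theta$ is bounded in $L^2(Q_T)$ for every $T$. The pairs $(c^\theta,J^\theta)$ satisfy (8) with error $O(\theta)$. The argument following (8) now yields a weak solution as $\theta\to0$. ∎
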